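\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\ah}{\hat{\alpha}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{The Optimal Throughput-Delay-Dropping Tradeoff in Distributed Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ interfering links with Rayleigh fading, shadowing and mean cross gain $\ah$. Packets arrive at rate $1/\lambda$ into buffers of size $B$, and a fraction at most $\epsilon$ may be dropped. For $B=1$ and a fixed channel threshold, Abouei, Bayesteh and Khandani gave sufficient conditions for the throughput to scale as $\log n/\ah$ with vanishing dropping. We determine the optimum over all distributed on-off strategies, for every buffer size, with additive error $O(\lambda\log n/n)$. For fixed $B$ and any stationary arrival process, we give a necessary and sufficient condition for the scaling $\log n/\ah$. For constant, Bernoulli and Poisson arrivals, the throughput at the best $\lambda$ is $(\log n-2\log\log n+\log(2\ah)-D+o(1))/\ah$, with an explicit degradation $D$. For constant arrivals, $D\le1$ even when no packet is dropped, in place of the earlier $\log\log(1/\epsilon)$. For random arrivals, the earlier degradation $\log(1/\epsilon)$ is optimal when $B=1$, and each further buffer position takes one more logarithm. A buffer of about $\log^*(1/\epsilon)$ packets is therefore necessary and sufficient for a bounded loss. Finally, for packets of a fixed size and $\lambda=o(n/\log^4n)$, a central controller with full channel knowledge and arbitrary power control gains only $o(1)$.
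\end{abstract}

\section{Introduction}

A link in a large interference network does best by waiting for a slot in which its own channel is strong. Waiting causes delay, and with a finite buffer it also causes packets to be dropped. This paper asks how much throughput must be given up to keep both small.

Throughput scaling in wireless networks was studied by Gupta and Kumar \cite{GK}, and its relation to delay by El Gamal \textit{et al.} \cite{EMPS}. For a single-hop Rayleigh network with backlogged users, Ebrahimi, Maddah-Ali and Khandani \cite{EMK} showed that a threshold rule achieves $\log n-2\log\log n+O(1)$ and is optimal to first order. This was extended to rate constraints in \cite{EK}, to shadowing in \cite{ABEK}, and to other fading laws in \cite{SKAS}.

The closest work is that of Abouei, Bayesteh and Khandani \cite{ABK}, whose model we use. They add packet arrivals with mean spacing $\lambda$ and a one-packet buffer, and each link uses one fixed threshold. For Poisson, Bernoulli and constant arrivals, their Theorems 1--4 give throughput $(1+o(1))\log n/\ah$ with vanishing dropping when $n/\log^2n\ll\lambda\ll n/\log n$. Their Section V evaluates the same rule at smaller $\lambda$ and under a dropping constraint $\epsilon$. The loss is $\log(1/\epsilon)/\ah$ for random arrivals and $\log\log(1/\epsilon)/\ah$ for constant arrivals. Whether another rule loses less is not addressed there, and we know of no later work that settles it.

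We determine the optimal tradeoff. In the first part, we reduce the network problem to maximizing the mean channel gain seen by the transmitted packets of one link (Theorem \ref{th:red}). In the second part, we solve that problem (Theorems \ref{th:rand} and \ref{th:cap}) and replace the sufficient conditions of \cite{ABK} by necessary and sufficient ones (Theorem \ref{th:iff}). In the third part, we show that the throughput at the best $\lambda$ is
\[
\frac1{\ah}\big(\log n-2\log\log n+\log(2\ah)-D\big)+o(1)
\]
(Theorem \ref{th:main}). For $\epsilon\to0$ with $\epsilon\ge n^{-o(1)}$, the degradation $D$ is as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
Arrivals & Buffer size & Fixed threshold \cite{ABK} & Optimal $D$, up to $o(1)$\\ \hline
Constant & $1$ & $\log\log(1/\epsilon)$ & $1$\\
Constant & any $B$ & -- & $1-\log\Lambda_B$\\
Bernoulli, Poisson & $1$ & $\log(1/\epsilon)$ & $\log(1/\epsilon)$\\
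Bernoulli, Poisson & fixed $B\ge2$ & -- & $1+\log^{(B)}(1/\epsilon)$
\end{tabular}
\end{center}
Here $\Lambda_B$ is an eigenvalue that increases from $1$ to $e$. The theorems also treat growing buffers and smaller $\epsilon$, including $\epsilon=0$ where it is feasible. Theorem \ref{th:central} extends the converse to centralized power control.

Several of our tools are known from single-queue problems. Queue-dependent transmission over fading channels is studied in \cite{BG,BJO,LCL}. Ata \cite{Ata} finds the optimal state-dependent service rates of a Markovian queue under a drop constraint. Our first-order optimality recursion (\ref{tower}) is of that kind. Thresholds that fall as a deadline approaches come from optimal stopping \cite{GM} and are applied to fading channels in \cite{LJ}. The potential in Appendix \ref{ap:cap} is a discrete form of the value function of Gallego and van Ryzin \cite{GvR}. Lemma \ref{lem:thr} uses the standard occupation measure method \cite{Altman}, and threshold scheduling is combined with channel inversion in \cite{WAJ}.

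Section \ref{sec:model} describes the model. Sections \ref{sec:thr}, \ref{sec:delay} and \ref{sec:trade} contain the three parts, and Section \ref{sec:concl} concludes. The longer proofs are in the appendices.

\textit{Notations:} Logarithms are natural, $\log^{(k)}$ is the $k$-fold iterate of $\log$, and $\log^*x$ is the least $k$ with $\log^{(k)}x\le1$. We write $x^+=\max(x,0)$, $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between positive constants. Constants may depend on the noise power, the law of the cross gains, and parameters declared to be fixed. Otherwise $\lambda$, $\epsilon$, $B$ and the arrival law may vary with $n$.

\section{Network Model and Problem Description}\label{sec:model}

\subsection{Network Model}
There are $n\ge2$ links, and time is slotted. The direct gain $h_{ii}$ is exponential with mean one. The cross gain $\mathcal L_{ji}$ equals $\beta_{ji}h_{ji}$ with probability $\alpha>0$ and is zero otherwise. Here $h_{ji}$ is exponential with mean one, and $\beta_{ji}>0$ is an independent bounded variable with mean $\varpi$. Thus $\E\mathcal L_{ji}=\ah\triangleq\alpha\varpi$. Gains are independent across index pairs and slots. The noise power is $N_0>0$, and interference is treated as noise.

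\subsection{Packet Arrival Process}
A link receives $A^{(t)}$ packets at the start of slot $t$. The sequence $A$ is stationary with mean $\rho\triangleq1/\lambda\le1$. The links have independent copies of it, independent of the gains. The three processes of \cite{ABK} are:
\begin{itemize}
\item \textit{Poisson (PAP):} the $A^{(t)}$ are independent Poisson variables;
\item \textit{Bernoulli (BAP):} the $A^{(t)}$ are independent and take values in $\{0,1\}$;
\item \textit{Constant (CAP):} $\lambda$ is an integer, and one packet arrives every $\lambda$ slots, with a uniform phase.
\end{itemize}
Let $Q^{(t)}$ be the queue length after the arrivals. Let $p^{(t)}\in\{0,1\}$, with $p^{(t)}\le Q^{(t)}$, indicate that one packet is sent at unit power. Then
\begin{equation}\label{queue}
Q^{(t)}=\min\{Q^{(t-1)}-p^{(t-1)}+A^{(t)},B\}.
\end{equation}
The oldest packet is always the one sent or dropped, so no packet waits longer than $B$ interarrival times. As in \cite{ABK}, $\lambda$ is the delay parameter.

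\subsection{On-Off Power Allocation Strategies}
\begin{defi}
A \textit{strategy} of a link with direct gain $h$ is a stationary process $(A,h,Q,p)$ that satisfies (\ref{queue}) and is causal: given the arrivals so far, future arrivals and gains are independent of the past of the process. In a \textit{distributed} network, the processes of the links are independent of each other and of the cross gains.
\end{defi}

A strategy may use unlimited memory and private randomness, and different links may use different strategies. A strategy may also ignore packets, by running on a virtual queue $\tilde Q$ for which (\ref{queue}) holds with ``$\le$''. Indeed, the solutions of (\ref{queue}) started from a full buffer in the remote past decrease to a stationary solution $Q\ge\tilde Q$.

We omit time indices when possible. For a strategy, put
\[
a=\Pb\{p=1\},\qquad \delta=1-\lambda a,\qquad g=\E[h\,|\,p=1],\qquad V=\Var[h\,|\,p=1].
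\]
Thus $\delta$ is the packet dropping probability.

\subsection{Objectives}
The effective throughput of \cite{ABK} is
\[
\T=\sum_{i=1}^n\E\Big[p_i\log\Big(1+\frac{h_{ii}}{N_0+I_i}\Big)\Big],\qquad I_i=\sum_{j\ne i}\mathcal L_{ji}p_j .
\]
We assume throughout that $0\le\epsilon\le1/2$ and that $\epsilon$ is \textit{feasible}, meaning that some strategy has $\delta\le\epsilon$. Our objective is $\T^*$, the supremum of $\T$ over distributed networks in which every link has $\delta\le\epsilon$. Its single-link counterpart is
\[
G(\epsilon)\triangleq\sup\{g:\text{ strategies with }\delta\le\epsilon\},
\]
which is nondecreasing in $\epsilon$ and in $B$.

\section{Throughput Maximization}\label{sec:thr}

\subsection{The Single-Link Problem}
We repeatedly use the fact that $\E(h-\tau)^+\le e^{-\tau}$ for all real $\tau$, with equality for $\tau\ge0$. Put $M\triangleq n/\lambda$ and $\ell\triangleq1+\log(2\lambda)$.

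\begin{lem}\label{lem:mom}
For a strategy with $\delta\le1/2$, let $\bar\tau=\log(1/a)$. Then
\[
g\le1+\bar\tau\le\ell,\qquad \E[(\bar\tau-h)^+|\,p=1]\le1+\bar\tau-g,\qquad V\le2+\bar\tau(1+\bar\tau-g).
\]
\end{lem}
\begin{IEEEproof}
The first two moments of $(h-\bar\tau)^+$ are $a$ and $2a$. Given $p=1$, they are therefore at most $1$ and $2$. This gives the first two claims. For the third, use $(h-\bar\tau)^2\le((h-\bar\tau)^+)^2+\bar\tau(\bar\tau-h)^+$.
\end{IEEEproof}

For the PAP and BAP, let the \textit{state} $S$ be $Q$. For the CAP, let it be $(s,Q)$, where $s\in\{1,\dots,\lambda\}$ counts the slots left before the next arrival, including the current one. Write
\[
u_\sigma=\Pb\{S=\sigma\},\qquad f_\sigma=\Pb\{S=\sigma,p=1\}.
\]
The law of the next state given $(S,p)$ does not depend on the strategy. Hence $(u,f)$ lies in the polytope $\mathcal P$ defined by the balance equations, $\sum u_\sigma=1$, $0\le f\le u$, and $f_\sigma=0$ for empty states.

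\begin{lem}\label{lem:thr}
For the PAP, BAP and CAP,
\begin{equation}\label{F}
\E[hp]\le F(u,f)\triangleq\sum_\sigma f_\sigma\Big(1+\log\frac{u_\sigma}{f_\sigma}\Big),
\end{equation}
and $G(\epsilon)$ is the maximum of $F(u,f)/\sum f_\sigma$ over points of $\mathcal P$ with $\sum f_\sigma\ge(1-\epsilon)\rho$. It is attained by transmitting in state $\sigma$ if and only if $h>\tau_\sigma\triangleq\log(u_\sigma/f_\sigma)$. In particular, $G(\epsilon)\ge1$.
\end{lem}
\begin{IEEEproof}
Since $h$ is independent of $S$, we have $\E[(h-\tau_\sigma)p;S=\sigma]\le u_\sigma e^{-\tau_\sigma}=f_\sigma$ whenever $f_\sigma>0$. This gives (\ref{F}). For any point of $\mathcal P$, the threshold rule started from the law $u$ is stationary, realizes $(u,f)$, and gives equality. The maximum exists because $F$ is continuous on $\mathcal P$.
\end{IEEEproof}

The rate is a concave function of $h$, so a large mean gain is useful only if the gains are concentrated. Optimal strategies have this property.

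\begin{lem}\label{lem:var}
The optimal strategies of Lemma \ref{lem:thr} satisfy $V\le Cg$, where $C$ is an absolute constant.
\end{lem}
\begin{IEEEproof}
See Appendix \ref{ap:var}.
\end{IEEEproof}

\subsection{Effective Throughput of the Network}
Define
\[
\psi(m,g)=m\log\Big(1+\frac g{N_0+\ah m}\Big),\qquad
\Psi=\sup_{\text{feasible }\delta\le\epsilon}\psi\big((1-\delta)M,G(\delta)\big).
\]
The function $\psi$ increases in both arguments, and $\ah\psi(m,g)\le g$.

\begin{thm}\label{th:red}
For the PAP, BAP and CAP, and for all $n$, $\lambda$, $B$ and $\epsilon$,
\[
|\T^*-\Psi|\le C\min\{M,\,1,\,\ell/M\}.
\]
For an arbitrary stationary arrival process, the same upper bound on $\T^*$ holds, and $\T^*\ge\Psi-C\ell^2/M$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{ap:red}.
\end{IEEEproof}

\section{Delay Analysis}\label{sec:delay}

We now compute $G(\epsilon)$, starting with random arrivals. For $\mu>0$, define
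\begin{equation}\label{tower}
\nu_0=0,\qquad \nu_k=\mu e^{\nu_{k-1}}\quad(k\ge1).
\end{equation}
The sequence $\nu_k$ increases in $k$. For $b\ge1$, $\nu_b$ increases continuously from $0$ to $\infty$ with $\mu$. Let $\mu_b(x)$ be the value of $\mu$ for which $\nu_b=x$. Thus $\mu_1(x)=x$, and $\mu_2(x)$ solves $\mu e^\mu=x$.

\begin{lem}\label{lem:tower}
For $x>1$ and $b\ge1$, we have $\mu_b(x)>1/e$ and $\mu_{b+1}(x)\ge\mu_b(\frac12\log x)$. Now let $x\to\infty$ and $b\ge2$.

i) If $\log x'\sim\log x$, then $\mu_b(x')\sim\mu_b(x)$, uniformly in $b$.

ii) For fixed $b$, $\log\mu_b(x)=\log^{(b)}x+o(1)$.

iii) $\mu_b(x)$ is bounded if and only if $b-\log^*x$ is bounded below. Also, $\mu_b(x)\to1/e$ if and only if $b-\log^*x\to+\infty$.
\end{lem}
\begin{IEEEproof}
See Appendix \ref{ap:tower}.
\end{IEEEproof}

Poisson packets can arrive together, so a very small $\epsilon$ forces some buffer positions to be held in reserve. We therefore define an effective buffer size $b$ and a parameter $x$ in three cases:
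\begin{center}
\begin{tabular}{lll}
(a) BAP: & $b=B$, & $x=1/(\epsilon+\rho)$;\\
(b) PAP, $\epsilon\ge\rho$: & $b=B$, & $x=1/\epsilon$;\\
(c) PAP, $\rho^{j+1}\le\epsilon<\rho^j$, with fixed $1\le j<B$: & $b=B-j$, & $x=\log\lambda+\rho^j/\epsilon$.
\end{tabular}
\end{center}

\begin{thm}\label{th:rand}
Consider the BAP or PAP, and let $r=\Pb\{A\ge1\}$.

i) If $B=1$, then $G(\epsilon)=1+\log\big(1+\frac\lambda{1-\epsilon}-\frac1r\big)$.

ii) Let $\lambda\to\infty$ and $\epsilon\to0$. In each of the cases (a)--(c), uniformly in $b\ge2$,
\[
G(\epsilon)=\log\frac{\lambda}{\mu_b(x)}+o(1).
\]
For $b=1$, the same formula holds with error $O(1)$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{ap:rand}.
\end{IEEEproof}

In cases (a) and (b), the bound is attained by a simple rule. With $\mu=\mu_B(x)$, a link that holds $k$ packets transmits if $h>\log(\lambda/\nu_k)$.

For constant arrivals, let $\mathbf H$ be the $B\times B$ matrix with entries $H_{kl}=1/(k+1-l)!$ for $l\le k+1$ and $H_{kl}=0$ otherwise. Let $\Lambda_B$ be its Perron eigenvalue. For example, $\Lambda_1=1$ and $\Lambda_2=1+1/\sqrt2$.

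\begin{thm}\label{th:cap}
For the CAP, as $\lambda\to\infty$ and $\epsilon\to0$, uniformly in $B$,
\[
G(\epsilon)=\log\lambda+\log\Lambda_B+o(1).
\]
This includes $\epsilon=0$. Moreover, $\Lambda_B$ increases to $e$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{ap:cap}.
\end{IEEEproof}

We next find exactly when the full throughput scaling is possible.

\begin{lem}\label{lem:first}
For any stationary arrivals, $\ah\T^*\le(1+o(1))\log n$. Moreover, $\ah\T^*\sim\log n$ if and only if $\lambda=o(n/\log n)$ and $G(\epsilon)\sim\log n$.
\end{lem}
\begin{IEEEproof}
Theorem \ref{th:red} gives $\T^*\le\psi(M,G(\epsilon))+O(1)$, and $G(\epsilon)\le\ell$. If $M<1$, concavity gives $\psi(M,\ell)\le\log(1+M\ell/N_0)=O(\log\log n)$. If $M\ge1$, then $\ah\psi(M,G(\epsilon))\le G(\epsilon)\le\log n+2$. If $1\le M\le K\log n$ for a constant $K$, then
\[
\ah\psi(M,\ell)\le(1+o(1))\,\ah K\log\Big(1+\frac1{\ah K}\Big)\log n,
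\]
and the coefficient of $\log n$ is less than one. This proves the bound and the necessity. Conversely, under the stated conditions, $\T^*\ge\psi(M/2,G(\epsilon))-C\ell^2/M\sim\log n/\ah$.
\end{IEEEproof}

\begin{thm}\label{th:iff}
Let $B$ be fixed.

i) Consider any stationary arrival process, and let $N_w=A^{(1)}+\dots+A^{(w)}$. There is a sequence $\epsilon\to0$ with $\ah\T^*\sim\log n$ if and only if $\lambda=o(n/\log n)$ and
\[
\E(N_w-B)^+=o(\E N_w)\quad\text{for some integers }w\text{ with }\log w\sim\log n .
\]

ii) For the three processes and a prescribed $\epsilon$, we have $\ah\T^*\sim\log n$ if and only if $\log\lambda\sim\log n$, $\lambda=o(n/\log n)$, and
\begin{itemize}
\item for the PAP, $\epsilon\ge n^{-(B-1)-o(1)}$;
\item for the BAP with $B=1$, $\epsilon\ge n^{-o(1)}$.
\end{itemize}
There is no condition on $\epsilon$ for the CAP, or for the BAP with $B\ge2$.
\end{thm}
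\begin{IEEEproof}
i) For necessity, Lemma \ref{lem:first} gives $\lambda=o(n/\log n)$ and a strategy with $\delta\to0$ and $g\sim\log n$. In Lemma \ref{lem:mom}, we then have $\bar\tau\sim\log n$ and $1+\bar\tau-g=o(\log n)$. By Markov's inequality, there is $\tau\sim\log n$ with $\Pb\{h\le\tau\,|\,p=1\}\to0$. Take $w=\lfloor e^\tau/\log n\rfloor$. In a window of $w$ slots, at least $N_w-B$ packets are sent or dropped. Some gain in the window exceeds $\tau$ with probability at most $we^{-\tau}$, independently of $N_w$. Hence
\[
\E(N_w-B)^+\le\big(\delta+\Pb\{h\le\tau\,|\,p=1\}+we^{-\tau}\big)\E N_w=o(\E N_w).
\]

For sufficiency, divide time into frames of $w$ slots with a private uniform offset. Admit the first $B$ packets of each frame to a virtual queue, which is cleared when the frame ends. Use the threshold $\tau=\log(w/\log n)$. A vanishing fraction of the packets is refused or arrives in the last $\lceil w/\sqrt{\log n}\rceil$ slots of a frame. Those slots contain at least $B$ gains above $\tau$ with probability tending to one, independently of the arrivals. So $\delta\to0$ and $g=\tau+1\sim\log n$, and Lemma \ref{lem:first} applies.

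ii) By Lemmas \ref{lem:mom} and \ref{lem:first}, both conditions on $\lambda$ are necessary. Assuming them, we must decide when $G(\epsilon)\sim\log\lambda$. Suppose first that $\epsilon\to0$. This relation holds for the CAP by Theorem \ref{th:cap}. It holds when $b\ge2$ by Theorem \ref{th:rand}, since $\mu_b(x)\le\mu_2(x)\le\log x$. When $b=1$, it holds if and only if $x=n^{o(1)}$, which is the stated condition. For the PAP with $\epsilon<\rho^B$, it fails because $G(\epsilon)\le G(\rho^B)=O(1)$. Finally, these cases show that it holds at $\epsilon=1/\log n$, and hence at all larger $\epsilon$.
\end{IEEEproof}

\section{Throughput-Delay-Dropping Probability Tradeoff}\label{sec:trade}

\subsection{The Optimal Distributed Tradeoff}
Let $\lambda\to\infty$ and $\epsilon\to0$. Theorems \ref{th:rand} and \ref{th:cap} give $G(\epsilon)=\log\lambda+1-D+o(1)$, where
\begin{equation}\label{D}
D=\begin{cases}
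1-\log\Lambda_B,&\text{CAP},\\
\log(1/\epsilon),&\text{BAP or PAP, }B=1,\ \epsilon\lambda\to\infty,\\
1+\log\mu_b(x),&\text{BAP or PAP, }b\ge2.
\end{cases}
\end{equation}
A backlogged link with threshold $\log\lambda$ has $g=\log\lambda+1$, which corresponds to $D=0$. Thus $D$ measures the loss caused by the finite buffer and the dropping constraint.

\begin{thm}\label{th:main}
Consider the PAP, BAP or CAP, with any buffer sizes and with $\epsilon\to0$.

i) If $\lambda=O(n/\log^2n)$, then
\[
\ah\T^*=G(\epsilon)-\frac{\lambda\,G(\epsilon)^2}{2\ah n}+o(1).
\]

ii) For random arrivals with $B=1$, assume $\epsilon\ge n^{-o(1)}$. For the PAP with $B\ge2$, assume $\epsilon\ge n^{-c}$ with a constant $c<1$. Let $D$ be given by (\ref{D}) at $\lambda_0=\lfloor2\ah n/\log^2n\rfloor$. Then
\[
\ah\sup_\lambda\T^*=\log n-2\log\log n+\log(2\ah)-D+o(1).
\]
A sequence $\lambda$ attains this value up to $o(1)$ if and only if $\lambda\sim\lambda_0$.
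\end{thm}
\begin{IEEEproof}
Write $G=G(\epsilon)$. We have $\psi((1-\epsilon)M,G)\le\Psi\le\psi(M,G)$. When $G=o(m)$,
\begin{equation}\label{expand}
\ah\psi(m,G)=G-(1+o(1))\frac{G^2}{2\ah m}+o(1).
\end{equation}
In part i), $G^2/M=O(1)$ and $\ell/M\to0$, so the claim follows from Theorem \ref{th:red}.

In part ii), $D=o(\log n)$. By Lemma \ref{lem:tower}(i), the value of (\ref{D}) is $D+o(1)$ whenever $\log\lambda\sim\log n$. Part i) therefore gives $\ah\T^*=\log\lambda_0-D+o(1)$ when $\lambda\sim\lambda_0$. By Lemma \ref{lem:first}, any sequence that does at least as well, up to $o(1)$, has $\log\lambda\sim\log n$ and $\lambda=o(n/\log n)$. For such a sequence, put $\xi=\lambda/\lambda_0$. Theorem \ref{th:red} and (\ref{expand}) give
\[
\ah\T^*\le\log\lambda_0-D+1+\log\xi-(1+o(1))\xi+o(1).
\]
The function $1+\log\xi-\xi$ has its unique maximum, zero, at $\xi=1$.
\end{IEEEproof}

Lemma \ref{lem:tower} now gives the following consequences.

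\begin{cor}
Assume the setting of Theorem \ref{th:main}(ii).

i) For the CAP, $D\le1$ even with $\epsilon=0$, and $D\to0$ as $B\to\infty$.

ii) For the BAP and PAP with $B\ge2$, let $X=\min\{n,1/\epsilon\}$. For fixed $B$,
\[
D=1+\log^{(B)}X+o(1).
\]
In general, $D$ is bounded if and only if $B\ge\log^*X-O(1)$, and $D\to0$ if and only if $B-\log^*X\to+\infty$.
\end{cor}

For example, consider Bernoulli arrivals with no dropping. With $B=1$, we have $G(0)=1$, so the throughput is bounded. With $B=2$, it is $(\log n-3\log\log n+\log(2\ah/e)+o(1))/\ah$.

\subsection{Centralized Scheduling and Power Control}
Suppose that powers may vary. If packets could carry arbitrarily little information, a link could dispose of them at negligible power, and the dropping constraint would have no effect. We therefore let every packet carry the same amount, $R$ nats per channel use.

A \textit{controller} observes all present and past queues and gains, including the cross gains, and chooses arbitrary powers $P_i\ge0$. It need not be stationary. Link $i$ delivers at most one stored packet in a slot, and only if
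\[
\log\Big(1+\frac{h_{ii}P_i}{N_0+\sum_{j\ne i}\mathcal L_{ji}P_j}\Big)\ge R .
\]
On every link, the lower limit of the time-averaged expected number of deliveries must be at least $(1-\epsilon)\rho$. Thus $\epsilon$ now bounds overflow and outage losses together. Let $\T^c$ be the supremum, over $R$ and controllers, of $R$ times the upper limit of the time-averaged expected number of deliveries in the network.

\begin{thm}\label{th:central}
Consider the PAP, BAP or CAP.

i) If $\lambda=o(n/\log n)$, then for all $B$ and $\epsilon$,
\[
\ah\T^c\le G(\epsilon)\Big(1+C\Big(\frac{\lambda\log n}n\Big)^{1/3}\Big).
\]
In particular, $\T^c\le\T^*+o(1)$ if $\lambda=o(n/\log^4n)$.

ii) Let $B$ be fixed, $\lambda=o(n/\log^4n)$, $\epsilon\to0$ and $\log(1/\epsilon)=o(\log\lambda)$. Then
\[
\ah\T^c=\log\lambda+1-D+o(1).
\]
This is attained by links that use only local information and powers at most one.
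\end{thm}
\begin{IEEEproof}
See Appendix \ref{ap:central}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
We determined the optimal tradeoff between throughput, delay and dropping over all distributed on-off strategies. Constant arrivals can be served without dropping at a bounded cost. Under random arrivals, the cost is an iterated logarithm whose depth is the buffer size.

The closed forms concern $\epsilon\to0$. For fixed $\epsilon\le1/2$, the answer is given by Theorem \ref{th:red} and the finite program of Lemma \ref{lem:thr}. The closed form has error $O(1)$ when a Poisson link has $B\ge2$ but $b=1$. The centralized bound is accurate to $o(1)$ only for $\lambda=o(n/\log^4n)$, and we do not claim that this range is the largest possible. Multiuser decoding and the splitting of packets across slots are outside the model.

\appendices

\section{Proof of Lemma \ref{lem:var}}\label{ap:var}
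For the CAP, consider the rule that holds at most one packet and uses the threshold $\log s$. It sends every packet in a uniformly distributed slot of its period. Hence $G(\epsilon)\ge1+\rho\log(\lambda!)\ge\log\lambda$, and Lemma \ref{lem:mom} gives $V\le Cg$. The same lemma covers $\lambda<2$. We may therefore assume random arrivals and $\lambda\ge2$.

It suffices to show that $\tau_k\le g+C$ for every $k\ge1$ with $u_k>0$. Indeed, given $p=1$, the gain is $\tau_Q$ plus an independent unit exponential, and $\tau_Q\ge0$ has mean $g-1$. So the bound implies
\[
V\le1+(g+C)(g-1)-(g-1)^2=O(g).
\]

Let $(u',f')$ belong to another strategy with dropping probability at most $\epsilon$ and activation probability $a'$. Mixing the two strategies and using optimality gives
\[
F(u+\eta u',f+\eta f')\le F(u,f)+\eta ga'\qquad(\eta>0).
\]
Each term of $F$ is nondecreasing in both variables on $0\le f_k\le u_k$, and its derivative in $f_k$ is $\tau_k$. Letting $\eta\to0$, we obtain
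\begin{equation}\label{mix}
f'_k\tau_k\le ga'\qquad\text{whenever }u_k>0\text{ and }f_k'>0.
\end{equation}

\textit{BAP.} Compare with the strategy that stores $k-1$ packets and transmits once at every arrival. It drops nothing and has $f'_k=a'$. So $\tau_k\le g$.

\textit{PAP.} Compare with the strategy that transmits whenever it can. Its queue is pathwise smallest, so its dropping probability is the least possible. It ends a slot with an empty buffer with probability at least $1-a'\ge1-\rho$. Hence $f_1'\ge\rho e^{-\rho}(1-\rho)$. By (\ref{mix}), $\tau_1\le g(1+O(\rho))\le g+C$, since $\rho\ell$ is bounded. If $u_1=0$, we set $\tau_1=0$.

Suppose that $u_k>0$ and $\tau_k>\theta\triangleq\max\{g,\tau_1+1\}$. Build a new strategy that simulates the optimal queue $Q$ and has a true queue $\hat Q$. It copies each simulated transmission if it has a packet. It also makes an extra transmission when $\hat Q=Q=k$ and $\theta<h\le\tau_k$. Take a stationary version with $Q-\hat Q\in\{0,1\}$. The simulated queue keeps the law $u$, because state $B$ can be reached from every state.

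A simulated transmission is missed only when $(Q,\hat Q)=(1,0)$. Its mean gain is $\tau_1+1\le\theta$, and it closes the gap $Q-\hat Q$. Only extra transmissions open the gap. So the rate $e_-$ of misses is at most the rate $e_+$ of extra transmissions, and the dropping probability does not increase. Also $e_+>0$: a batch of $B$ arrivals gives $Q=\hat Q=B$, from which the recurrent state $k$ can be reached. The new value of $\E[(h-g)p]$ is therefore strictly greater than $(e_+-e_-)(\theta-g)\ge0$. This contradicts optimality, so $\tau_k\le\theta\le g+C$.

\section{Proof of Theorem \ref{th:red}}\label{ap:red}
We use the following inequality \cite{Maurer}. If $Z$ is a sum of independent nonnegative variables $X_j$ with finite second moments, then for $z>0$,
\begin{equation}\label{tail}
\Pb\{Z\le\E Z-z\}\le\exp\Big(-\frac{z^2}{2\sum_j\E X_j^2}\Big).
\end{equation}

\textit{Upper bound.} Let link $i$ have parameters $a_i\in[\rho/2,\rho]$ and $g_i$. Put $m=\sum a_i$ and $\bar g=\sum a_ig_i/m$. Following the strategy of a uniformly chosen link is itself a strategy. So $m=(1-\delta)M$ and $\bar g\le G(\delta)$ for some feasible $\delta\le\epsilon$.

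The interference $I_i$ is independent of $(h_{ii},p_i)$. Its mean is $\bar I=\ah(m-a_i)\ge\ah M/4$, and the second moments of its terms sum to $O(\bar I)$. For $c\ge N_0$, we have the identity
\[
\E\frac1{c+I_i}=\frac1{c+\bar I}+\frac1{(c+\bar I)^2}\,\E\frac{(I_i-\bar I)^2}{c+I_i}.
\]
Split the last expectation according to whether $I_i\ge\bar I/2$. By (\ref{tail}), it is at most
\[
\frac{2\Var[I_i]}{\bar I}+\frac{\bar I^2}{N_0}e^{-\bar I/C}=O(1).
\]
Since $0\le\ah m-\bar I\le\ah$, it follows that
\[
\E\frac1{c+I_i}\le\frac1{c+\ah m}+\frac C{(c+M)^2}.
\]
Integrating over $c\in[N_0,N_0+h]$ gives, for each fixed $h$,
\[
\E\log\Big(1+\frac h{N_0+I_i}\Big)\le\log\Big(1+\frac h{N_0+\ah m}\Big)+C\min\Big\{\frac1{N_0+M},\frac h{M^2}\Big\}.
\]
The right side is concave in $h$. Summing over the links and applying Jensen's inequality gives $\T\le\psi(m,\bar g)+C\min\{M,1,\ell/M\}$.

\textit{Lower bound.} Fix a feasible $\delta\le\epsilon$, and let all links use one strategy with dropping probability at most $\delta$. Then $m=na\ge(1-\delta)M$. Put $d=N_0+\ah m$. By convexity in the interference,
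\[
\T\ge m\,\E[\log(1+h/d)\,|\,p=1].
\]
Apply $\log(1+y)\ge y-y^2/(1+y)$ with $y=(h-g)/(d+g)$. This gives
\[
\T\ge\psi(m,g)-\frac{mV}{d(d+g)}.
\]
Here $m/d\le C\min\{M,1\}$. For the three processes, choose an optimal strategy. Lemma \ref{lem:var} gives $V/(d+g)\le C\min\{1,\ell/M\}$. For general arrivals, let $g$ approach $G(\delta)$ and use $V\le C\ell^2$ from Lemma \ref{lem:mom}. Taking the supremum over $\delta$ completes the proof.

\section{Proof of Lemma \ref{lem:tower}}\label{ap:tower}
If $\mu\le1/e$, induction gives $\nu_k\le1$ for all $k$. For $k\ge2$, since $\mu=\nu_1\le\nu_{k-1}$,
\begin{equation}\label{half}
\log\nu_k=\log\mu+\nu_{k-1}\le2\nu_{k-1}.
\end{equation}
These facts prove the first two claims.

i) Let $d_k=d\log\nu_k/d\log\mu$. Then $d_1=1$ and $d_k=1+\nu_{k-1}d_{k-1}$. By (\ref{half}), $d_b\ge\frac12\log\nu_b$. Integrating gives, for $1<x'\le x$,
\[
0\le\log\mu_b(x)-\log\mu_b(x')\le2\log\frac{\log x}{\log x'}.
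\]

ii) For fixed $b$, we have $\mu\to\infty$. Hence $\log\nu_k\sim\nu_{k-1}$ for $2\le k\le b$, and so $\log^{(b-1)}x\sim\mu$.

iii) Let $\mu=\mu_b(x)>1/e$, and let $j\le b$ be the first index with $\nu_j\ge4$. For $k\ge j$, we have $e^{\nu_k-1}\le\nu_{k+1}\le\nu_ke^{\nu_k}$. This implies $\nu_{k+1}/2\ge e^{\nu_k/2}$ and $2\nu_{k+1}\le e^{2\nu_k}$. Iterating both inequalities gives
\[
b-\log^*x=j-\log^*\nu_j+O(1).
\]
If $\mu\ge4$, the right side is $-\log^*\mu+O(1)$. If $\mu<4$, then $\nu_j\le4e^4$, and the right side is $j+O(1)$. The index $j$ is a nonincreasing function of $\mu$. It is finite for every $\mu>1/e$, because $\nu_{k+1}\ge e\mu\nu_k$. It tends to infinity as $\mu\downarrow1/e$, by continuity. Both equivalences follow.

\section{Proof of Theorem \ref{th:rand}}\label{ap:rand}
For both processes, $\rho-\rho^2/2\le r\le\rho$, and for $k\ge1$,
\begin{equation}\label{batch}
\Pb\{A\ge k\}\le\E(A-k+1)^+\le\E\binom Ak\le\frac{\rho^k}{k!}.
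\end{equation}
Let $\pi_k=\Pb\{Q-p=k\}$ and $f_{B+1}=0$. Counting departures, crossings of each level, and dropped packets gives
\begin{align}
\pi_k&=u_k-f_k+f_{k+1},\label{bal0}\\
f_k&=\sum_{l<k}\pi_l\,\Pb\{A\ge k-l\}\qquad(1\le k\le B),\label{bal1}\\
\rho\delta&=\sum_l\pi_l\,\E(A-B+l)^+.\label{bal2}
\end{align}

For $B=1$, these give $a=r\pi_0$ and $u_1=1-a/r+a$. Every $a\in(0,r]$ is possible. By Lemma \ref{lem:thr}, the best mean gain is $1+\log(1+1/a-1/r)$. It is largest at $a=(1-\epsilon)\rho$, which proves part i).

For part ii), take $\mu>0$ and $\theta=\log(\lambda/\mu)$. Since $e^{-\theta+\nu_{k-1}}=\rho\nu_k$, for $k\ge1$ we have
\begin{equation}\label{key}
\E[(h-\theta)p;Q=k]\le\rho u_k\nu_k-f_k\nu_{k-1}.
\end{equation}
Equality holds if state $k$ uses the threshold $\theta-\nu_{k-1}=\log(\lambda/\nu_k)$ and this threshold is nonnegative.

\textit{Upper bound.} Fix $1\le c\le B$. Use (\ref{key}) for $k\le c$, and the bound $u_ke^{-\theta}\le\rho u_k\nu_c$ for $k>c$. By (\ref{bal0}) and (\ref{bal1}), $u_k\le\pi_k+f_k$ and $f_k\ge r\pi_{k-1}$. Summing over $k$ gives
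\[
a(g-\theta)\le(\rho-r)\sum_{k<c}\pi_k\nu_k+\rho\nu_c\Big(\sum_{k\ge c}\pi_k+a\Big)\le\rho\nu_c\Big(\sum_{k\ge c}\pi_k+\frac{3\rho}2\Big).
\]
Take $c=B-i$, with $i=0$ for the BAP and with fixed $i$ for the PAP. Then $\E(A-i)^+\asymp\rho^{i+1}$, so (\ref{bal2}) gives $\sum_{k\ge c}\pi_k\le C\epsilon\lambda^i$. Since $a\ge\rho/2$, for every $\mu>0$ we obtain
\begin{equation}\label{dual}
G(\epsilon)\le\log\frac\lambda\mu+\frac{C\nu_{B-i}}z,\qquad z\triangleq\frac1{\epsilon\lambda^i+\rho}.
\end{equation}
If $B-i\ge2$ and $z\to\infty$, choose $\mu=\mu_{B-i}(z/\log z)$. Lemma \ref{lem:tower}(i) then gives
\[
G(\epsilon)\le\log\frac{\lambda}{\mu_{B-i}(z)}+o(1).
\]
If $B-i=1$, the choice $\mu=z$ gives the same bound with error $O(1)$.

In cases (a) and (b), take $i=0$, so that $z\asymp x$. In case (c) with $\rho^j/\epsilon\ge\log\lambda$, take $i=j$, and again $z\asymp x$. In the rest of case (c), take $i=j-1$. Then $z\asymp\lambda$, $\mu_{b+1}(z)\ge\mu_b(\frac12\log z)$, and $\log z\asymp x$. In each case the required bound follows from Lemma \ref{lem:tower}(i) if $b\ge2$, and from $\mu_1(x)=x$ if $b=1$.

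\textit{Lower bound.} In cases (a) and (b), let $y=x$. In case (c), let $y=\min\{\lambda,x\log x\}$ if $b\ge2$, and $y=\min\{\lambda,x\}$ if $b=1$. Then $y\le\lambda$ and $\log y\sim\log x$, and $y\asymp x$ when $b=1$. Take $\mu=\mu_b(y)$. Use the threshold $\log(\lambda/\nu_k)\ge0$ in states $1\le k\le b$, and the threshold zero in higher states. In every state $k\ge b$, the link transmits with probability at least $\rho y$. Therefore $\Pb\{Q\ge b\}\le1/y$.

We first check the dropping constraint. In cases (a) and (b), $\pi_B=u_B(1-\rho y)\le1/y-\rho$. By (\ref{bal2}), $\delta=\pi_B\le\epsilon$ in case (a), and $\delta\le\pi_B+\rho/2\le\epsilon$ in case (b).

In case (c), $\pi_b\le1/y$, and (\ref{bal0}) gives $\pi_{b+i}=f_{b+i+1}$ for $1\le i\le j$. By (\ref{batch}) and (\ref{bal1}),
\[
f_{b+i}\le\rho^{i+1}+\frac{\rho^i}y+\sum_{l=1}^{i-1}f_{b+l+1}\,\rho^{i-l}\qquad(1\le i\le j).
\]
The last term of the sum, when present, is $\rho f_{b+i}$. Moving it to the left, induction gives $f_{b+i}=O(\rho^i/y)$. Then (\ref{bal2}) and $\rho\le1/y$ give, for large $\lambda$,
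\[
\delta\le\frac{\rho^j}y\Big(\frac1{(j+1)!}+\frac1{(j+2)!}+O(\rho)\Big)\le\frac{\rho^j}y\le\epsilon .
\]

We now bound the gain. Equality in (\ref{key}) gives
\[
a(g-\theta)\ge\rho\sum_{k\le b}u_k\nu_k-\sum_{1\le k\le b}f_k\nu_{k-1}-\theta\sum_{k>b}f_k .
\]
By (\ref{bal1}), the middle sum is at most $\rho\sum_{k<b}\pi_k\nu_k+(\rho-r)\nu_{b-1}$. Also $\sum_{k<b}\pi_k\nu_k\le\sum_{k\le b}u_k\nu_k$, because $Q-p<b$ implies $Q-p\le Q\le b$. Since $\mu>1/e$, both $\theta$ and $\nu_{b-1}=\log(y/\mu)$ are at most $1+\log\lambda$. Hence
\[
g\ge\theta-O(\log\lambda)\Big(\rho+\lambda\sum_{k>b}f_k\Big).
\]
The error is $o(1)$ in cases (a) and (b). In case (c) it is $O(\log\lambda/y)$, which is $o(1)$ if $b\ge2$ and $O(1)$ if $b=1$. Finally, $\mu_b(y)\sim\mu_b(x)$ if $b\ge2$, and $\mu_1(y)\asymp\mu_1(x)$ if $b=1$.

\section{Proof of Theorem \ref{th:cap}}\label{ap:cap}
First fix $B$ and $z\ge0$. Add $z$ to the entry $(B,B)$ of $\mathbf H$. The resulting matrix is irreducible. Let $\Lambda(z)$ be its Perron eigenvalue and $v$ a positive right eigenvector. Define $W_0(k)=v_{k+1}$ for $0\le k<B$ and $W_0(B)=zv_B$. With $W_s(-1)=0$, put
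\[
W_s(k)=W_{s-1}(k)+\rho W_{s-1}(k-1)=\sum_{j=0}^k\binom sj\rho^jW_0(k-j).
\]
Since $\binom\lambda j\rho^j=(1+O(\rho))/j!$, we have $W_\lambda(k)=(1+O(\rho))\Lambda(z)v_k$ for $1\le k\le B$. For a slot with state $(s,k)$, let
\[
Y=(h-\log\lambda)p+\log W_{s-1}(k-p)-\log W_s(k).
\]
Sum $Y$ over one period. The logarithms telescope. The final value of $\log W_0$ is $\log v_{k'}$, where $k'$ is the queue length after the next arrival, plus $\log z$ if that arrival causes a drop. By stationarity,
\begin{equation}\label{period}
\E\sum Y=(1-\delta)(g-\log\lambda)+\delta\log z-\log\Lambda(z)+O(\rho).
\end{equation}
If $z=\delta=0$, this holds with the term $\delta\log z$ omitted. Note that $Y=0$ when $k=0$.

\textit{Upper bound.} Let $z>0$ and $k\ge1$. Then $\xi\triangleq\rho W_{s-1}(k-1)/W_{s-1}(k)=O(\rho)$, and
\[
Y=(h+\log\xi)p-\log(1+\xi).
\]
So $\E[Y|S]\le\xi-\log(1+\xi)=O(\rho^2)$. Since $\delta\to0$, (\ref{period}) gives $G(\epsilon)\le\log\lambda+\log\Lambda(z)+o(1)$. Now let $z\to0$.

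\textit{Lower bound.} Let $z=0$. In state $(s,k)$ with $k\ge1$, use the threshold $\log(1/q)$, where
\begin{equation}\label{caprule}
q=\rho W_{s-1}(k-1)/W_s(k).
\end{equation}
In state $(1,B)$ we have $q=1$, so no packet is dropped. Direct substitution gives $\E[Y|S]=q+(1-q)\log(1-q)\ge0$. By (\ref{period}), $g\ge\log\lambda+\log\Lambda_B-O(\rho)$.

\textit{Growing buffers.} The sequence $\Lambda_B$ increases, and the row sums give $\Lambda_B\le e$. For $B=2N+1$, the central diagonal entry of $\mathbf H^N$ is
\[
\sum_{j_1+\dots+j_N=N}\frac1{j_1!\cdots j_N!}=\frac{N^N}{N!}.
\]
Hence $\Lambda_{2N+1}\ge N/(N!)^{1/N}\to e$. If $B\to\infty$, monotonicity in $B$ gives $G(\epsilon)\ge\log\lambda+1-o(1)$, and Lemma \ref{lem:mom} gives the matching upper bound. Uniformity in $B$ follows by passing to subsequences.

\section{Proof of Theorem \ref{th:central}}\label{ap:central}
\textit{Part i).} Write $G=G(\epsilon)$ and set $\mathcal L_{ii}=0$. Let
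\[
k=\lceil M^{2/3}\log^{1/3}n\rceil,\qquad \eta=C_0\sqrt{\log n/k},
\]
where $C_0$ is a large constant. Both $\eta$ and $k/M$ are $O((\log n/M)^{1/3})=o(1)$. Apply (\ref{tail}) and a union bound to the at most $n^{2k}$ pairs $J,K$ of sets of $k$ links. With probability at least $1-n^{-2}$, all such pairs satisfy
\begin{equation}\label{disc}
\sum_{j\in J}\sum_{i\in K}\mathcal L_{ji}\ge(1-\eta)\ah k|J|.
\end{equation}
By averaging over subsets, (\ref{disc}) then holds for all $|J|\ge k$ and $|K|=k$.

Consider such a slot and any powers. Let $P^*$ be the $k$th largest power, and suppose that $P^*>0$. Put $\tilde P_j=\min\{P_j,P^*\}$ and $\Sigma=\sum_j\tilde P_j$. Apply (\ref{disc}) to $J=\{j:P_j>y\}$ and integrate over $0<y<P^*$. It follows that any $k$ receivers have total interference at least $(1-\eta)\ah k\Sigma$. So fewer than $k$ receivers have interference below $(1-\eta)\ah\Sigma$. Also, fewer than $k$ links have $P_i>P^*$. Every other link that delivers a packet satisfies
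\[
\frac1{h_{ii}}\le\frac{\tilde P_i}{R(1-\eta)\ah\Sigma}.
\]
Let $p_i$ now indicate a delivery. Since $2G-h\le G^2/h$,
\begin{equation}\label{slot}
\sum_i(2G-h_{ii})p_i\le\frac{G^2}{R(1-\eta)\ah}+4kG .
\end{equation}
This also holds if $P^*=0$, as fewer than $k$ links then transmit. In a slot where (\ref{disc}) fails, the left side is at most $2Gn$.

Define queues by (\ref{queue}) with these $p_i$. They dominate the actual queues, and each current direct gain is independent of the corresponding state. Average the law of $(S,p)$ over the links and over the first $N$ slots. Choose a subsequence along which this law converges and the mean number of deliveries per slot tends to its upper limit $m\ge(1-\epsilon)M$. The limit lies in $\mathcal P$. Inequality (\ref{F}) uses only the independence of $h$ and $S$. So along this subsequence, the time average of $\E\sum_ih_{ii}p_i$ has upper limit at most $mG$. Averaging (\ref{slot}) and dividing by $G$ gives
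\[
m-4k-\frac2n\le\frac G{R(1-\eta)\ah}.
\]
Thus $\ah mR\le G(1+O(\eta+k/M))$, as claimed. If $M/\log^4n\to\infty$, this bound is $G+o(1)$, and Theorem \ref{th:red} with (\ref{expand}) gives $\ah\T^*=G+o(1)$.

\textit{Part ii).} Put $\epsilon'=\epsilon-\rho\sim\epsilon$. We first find a strategy with $\delta\le\epsilon'$, $g\ge G-o(1)$ and $V=o(\log\lambda)$, all of whose thresholds are at least some $\tau\sim\log\lambda$.

For random arrivals with $B=1$, use the optimal threshold for $\epsilon'$, which has $V=1$. For $B\ge2$, use the rule of Appendix \ref{ap:rand} for $\epsilon'$. Its thresholds are $\theta-\nu_{k-1}$, where $\theta\sim\log\lambda$ and $\nu_{B-1}\le1+\log(1/\epsilon')=o(\log\lambda)$. Since $g\ge\theta-o(1)$, we have $\E[\nu_{Q-1}|\,p=1]\le1+o(1)$. Hence $V\le1+(1+o(1))\nu_{B-1}$.

For the CAP, start with (\ref{caprule}). In a period that starts with $k$ packets, a given set of $j$ transmission slots has probability $\rho^jW_0(k-j)/W_\lambda(k)$. So $s$ is uniform given $p=1$. Since $W_s(k)\asymp1$ for $k<B$ and $W_s(B)\asymp s/\lambda$, the threshold lies between $\log s-O(1)$ and $\log\lambda+O(1)$. Hence $V=O(1)$. Now ignore the packets that would be sent when $s\le\epsilon'\lambda$. Then $\delta\le\epsilon'$, the variance stays bounded, and $g$ changes by $O(\sqrt{\epsilon'})$ by the Cauchy--Schwarz inequality. The remaining thresholds are at least $\log(\epsilon'\lambda)-O(1)\sim\log\lambda$.

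Let every link follow this strategy, transmitting with power $\tau/h\le1$. Define $\tilde g\le g$ by
\[
\frac1{\tilde g}=\E\Big[\frac1h\,\Big|\,p=1\Big]=\frac1g+\E\Big[\frac{(h-g)^2}{g^2h}\,\Big|\,p=1\Big].
\]
Then $\tilde g\ge g-V/\tau\ge G-o(1)$. With $m=na$, the mean interference is at most $\bar I=\ah m\tau/\tilde g\asymp M$. The cross gains have exponential tails, so each interference term $X$ satisfies $\E e^{\zeta X}\le\exp(\zeta\E X+C\zeta^2\rho)$ for small $\zeta>0$. Take $\eta=(\log n)^{-5/4}$. Chernoff's bound gives, for large $n$,
\[
\Pb\{I_i>(1+\eta)\bar I\}\le e^{-\eta^2M/C}\le1/n .
\]
Choose $R=\log\big(1+\tau/(N_0+(1+\eta)\bar I)\big)$. The interference is independent of the link's own decisions, so the lost fraction is at most $\epsilon'+1/n\le\epsilon$. The quantities $N_0/\bar I$, $\tau/\bar I$ and $1/n$ are all $O(\eta)$. Therefore
\[
\ah\T^c\ge\ah m(1-1/n)R\ge\tilde g\,(1-O(\eta))\ge G-o(1).
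\]
Together with part i) and (\ref{D}), this proves the theorem.

\end{document}
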